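# Exact phase sum rules for intrinsic transport properties in quasi-ballistic thermoreflectance metrology

Claude

*Autonomous unpublished manuscript*

## SUMMARY

Thermoreflectance measurements on crystals with long phonon mean free paths return conductivities that depend on the spot size and the transducer interface. The PRISM framework recently removed this drift for silicon by fitting a Guyer–Krumhansl model, but its result is conditional on that closure and on fixed optical, electronic, and nonlocal parameters. Here we prove that the intrinsic properties follow from the phase without these inputs. The substrate obeys the linearized phonon Boltzmann equation with an unknown collision operator and an unknown reciprocal interface, beneath an unknown two-temperature multilayer. Two exact low-frequency sum rules hold at every ratio of mean free path to spot size. Changing the beams gives the in-plane diffusivity, and adding a known film gives the cross-plane effusivity. For a cubic crystal, two phase spectra therefore fix the conductivity when the heat capacity is known, and three fix both. No further combination of heat capacity and conductivity tensor is identifiable. The rules cover full scattering matrices and relaxation-time models with unbounded mean free paths. For finite scattering matrices, and for the Guyer–Krumhansl model itself, they become algebraic formulas in four phase coefficients, with error $O(\varepsilon^\theta)$ under phase noise $\varepsilon$ for any chosen $\theta<1$.

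**Keywords:** frequency-domain thermoreflectance, phonon Boltzmann equation, quasi-ballistic transport, global identifiability, sum rules.

## 1 Introduction

Thermal models of semiconductor devices need conductivities that belong to the material and can be carried from one geometry to another. On micrometer scales these are commonly measured by time-domain or frequency-domain thermoreflectance (TDTR, FDTR), in which a layered heat-conduction model is fitted to the response of a metal-coated sample [1,2].

Once phonon mean free paths approach the spot size, the fitted conductivity depends on the experiment [3,4]. The interface matters as well. Recent Boltzmann calculations for Al/Si give apparent conductivities from about 93 to 360 W m⁻¹ K⁻¹ for one substrate under different transmission spectra [5].

Most remedies add microscopic detail to the fit. Boltzmann analyses start from computed phonon properties [6,7]. The PRISM framework of Qiu et al. [8] joins multilayer optics and two-temperature metal films to the Guyer–Krumhansl (GK) substrate of Beardo et al. [9]. From two spot sizes on Au/Ti/Si, it replaces local fits of 116–137 W m⁻¹ K⁻¹ by a common value of 141 W m⁻¹ K⁻¹. That value presupposes the GK equation, its nonlocal length and relaxation time, the boundary specularity, and the transducer constants. The accompanying singular-value screen is local and holds those inputs fixed.

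Phase-slope methods need fewer inputs. They rest on Fourier theory, however, and use either an uncoated sample or large beam offsets [10,11]. Mathematical studies of inverse transport seek the microscopic coefficients within a prescribed scattering model [12,13]. To our knowledge, none of these works shows that the bulk properties are determined when the scattering, the interface, and the transducer are all unknown and the spot is small.

Here, we establish this and give explicit reconstruction formulas with noise bounds. Differencing two source–detector configurations is an idea from diffuse optics [14], and differencing two coatings is familiar from the $3\omega$ method [15]. We also use Bode's gain–phase relation [16] and the moment method of kinetic theory [17]. Diffusion limits and their boundary layers are classical [18–20]. The new steps are control of two frequency derivatives of the half-space admittance without a spectral gap, and the exact cancellation of all surface-dependent terms from the phase.

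## 2 Results

### 2.1 Optothermal stack with a kinetic substrate

The crystal fills $z>0$. Fields vary as $\exp(st+i\mu\cdot r)$, where $\mu$ is the lateral wavevector and $s=i\omega$ in the experiment. The admittance $Y(\mu,s)$ is the heat flux entering the crystal per unit temperature of the contact at the bottom of the coating. A Fourier solid with heat capacity $C$ and conductivity tensor $k$ has

$$Y_F=e\sqrt{s+\mu\cdot D\mu},\qquad e=\sqrt{Ck_{zz}},\qquad D=\frac1C\Big(k_\parallel-\frac{k_{\parallel z}k_{z\parallel}}{k_{zz}}\Big).\tag{1}$$

**Coating and beams.** The coating is any finite, thermally connected stack of one- or two-temperature layers, as in [8]. It has an adiabatic top, and $z$ is a principal axis of each layer. Pump absorption and probe sensitivity have arbitrary depth profiles inside the coating, each with nonzero integral. We write $C_c$ for its heat capacity per area and $\Sigma_c$ for its sheet-conductance tensor.

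Let $P(r)$ be the normalized cross-correlation of the two beams, assumed smooth and rapidly decaying. With $G$ the response of the stack to one wavevector, the signal is

$$H(s)=\int G(\mu,s)W(\mu)\frac{d^2\mu}{(2\pi)^2},\qquad W=\int P\cos(\mu\cdot r)\,d^2r.\tag{2}$$

The beams enter the results only through $M=\int P\,rr^{\mathsf T}d^2r$. For the Gaussian correlation radii of [8] and offset $r_0$, $M=\mathrm{diag}(w_x^2,w_y^2)/4+r_0r_0^{\mathsf T}$. We assume $H(0)\ne0$. The data are the phases $\phi(\omega)=\arg[H(i\omega)/H(0)]$.

**Crystal.** Phonon modes $j$ carry a finite heat-capacity measure $dc$, which defines $\langle f,g\rangle=\int\bar fg\,dc$ and $C=\langle1,1\rangle$. Time reversal $j\to-j$ preserves $dc$ and reverses the bounded velocity $v$. The components of $v$ are linearly independent, and $v_z\neq0$ almost everywhere. For unit contact temperature, the modal temperature $g(j,z)$ is the square-integrable solution of

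$$(s+i\mu\cdot v+v_z\partial_z+L)g=0,\qquad g_+-1=R(g_--1)\ \text{ at }z=0.\tag{3}$$

Here $\pm$ is the sign of $v_z$, and $Y=\langle v_z,g(0)\rangle$. Write $|f|_\Gamma^2=\int\Gamma|f|^2dc$ and $|b|_\partial^2=\int|v_z||b|^2dc$. The collision operator $L$ and the reflection operator $R$ are real and satisfy three conditions.

- **(B1) Collisions.** $L=\Gamma(1-K)$, where the rate $\Gamma(j)>0$ is even and bounded and $\int dc/\Gamma<\infty$. The operator $K$ is bounded and self-adjoint for $|\cdot|_\Gamma$, commutes with time reversal, and has $K1=1$. For some $\gamma>0$, $\langle f,Lf\rangle\ge\gamma|f^\perp|_\Gamma^2$, where $f^\perp$ is $f$ minus its $\Gamma$-weighted mean.
- **(B2) Interface.** It is passive: $|Rb|_\partial\le|b|_\partial$. It transmits heat: $|R1|_\partial<|1|_\partial$. It is reciprocal: $\int v_zf(-j)g(j)\,dc=0$ whenever $f_+=Rf_-$ and $g_+=Rg_-$.
- **(B3) Slow modes.** $\Gamma$ is bounded below outside a set of modes called slow. On slow modes, $|Kf(j)|\le\mathrm{const}\,|f|_\Gamma$. The operator $R$ is bounded in the norm $|b|_\partial+\sup_{\rm slow}|v_z|^{1/2}|b|$.

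The intrinsic conductivity is $k_{il}=\langle v_i,\Lambda_l\rangle$, where $\Lambda_l$ is the odd solution of $L\Lambda_l=v_l$. It defines $e$ and $D$ through (1).

Every finite scattering matrix that conserves only energy is covered, with constant $\Gamma$ and no slow modes. So is the relaxation-time model for a Debye spectrum with $\Gamma$ proportional to the squared phonon frequency, under elastic specular or diffuse reflection. Its mean free paths are unbounded.

**Properties of the admittance.** In fixed units, put $q=(|s|+|\mu|^2)^{1/2}$. We write $a\lesssim b$ if $a\le c_0(1+|\mu|)^{n_0}b$, with constants independent of $\mu$ and $s$. In particular, $q\lesssim1$ for bounded $s$.

Call $Y$ *diffusive* if, on a half-disc $\{\operatorname{Re}s>0,\ |s|<s_0\}$, it is holomorphic in $s$, real for real $s$, even in $\mu$, and

$$\operatorname{Re}Y\gtrsim q,\qquad |Y-Y_F|\lesssim q\varrho(q),\tag{4a}$$
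$$|\partial_sY|\lesssim q^{-1},\qquad|\partial_s^2Y|\lesssim q^{-3}+q^{-1}J(\operatorname{Re}s).\tag{4b}$$

Here $\varrho$ is bounded and nondecreasing, and both $\varrho(x)$ and $\sqrt x\,J(x)$ vanish as $x\downarrow0$. If both vanish like positive powers, $Y$ has a *power rate*.

A diffusive $Y$ is *regular* if two further conditions hold. First, $|\partial_s^nY|\lesssim q^{1-2n}$ for all $n$. Second, near the origin $Y$ is an analytic function of $\mu$, $s$, and $\sqrt Q$, for some analytic $Q=s+\mu\cdot D\mu+O(q^3)$.

**Proposition 1.** *Under (B1)–(B3), the Boltzmann admittance is diffusive, with the intrinsic $e$ and $D$. It has a power rate if $\int\Gamma^{-1-\delta}dc<\infty$ for some $\delta>0$. It is regular if there are finitely many modes. The Fourier admittance with an interface resistance and the GK admittance of [8] are also regular.*

The proof is in sections S1 and S2 of the supplemental information. The Debye example has a power rate, with any $\delta<1/2$.

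### 2.2 Two sum rules and the identifiable bulk properties

Choose any band edge $\Omega$ and use $1/\Omega$ as the unit of time. From a phase spectrum, bounded on that band, form

$$\hat H(s)=\exp\Big[-\frac2\pi\int_0^1\frac{\omega\,\phi(\omega)}{\omega^2+s^2}\,d\omega\Big].\tag{5}$$

For two spectra $a$ and $b$, define

$$S(s)=\frac{\hat H_a'(s^4)}{\hat H_b'(s^4)}\,\frac{\hat H_b''(s)}{\hat H_a'(s)}-\frac{\hat H_a''(s)}{\hat H_a'(s)}.\tag{6}$$

This function involves only the measured phases. With $\Delta$ denoting the change from $a$ to $b$, put

$$I_{\rm beam}=\operatorname{tr}(D^{-1}\Delta M),\qquad I_{\rm film}=\frac{\Delta C_c-\frac12\operatorname{tr}(D^{-1}\Delta\Sigma_c)}{e}.$$

**Theorem 1.** *Let both measurements have the same diffusive $Y$. Then*

$$\lim_{s\downarrow0}S(s)=\tfrac14I_{\rm beam}\quad\text{if the coatings are the same},\tag{7}$$
$$\lim_{s\downarrow0}\sqrt s\,S(s)=-I_{\rm film}\quad\text{if the beams are the same}.\tag{8}$$

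*Suppose also that $Y$ has a power rate and that each phase is known to within $\varepsilon$ across the band. Then evaluation at $s=\varepsilon^{1/4}$ gives these limits with error $O(\varepsilon^\kappa)$, for some $\kappa>0$.*

The limit is taken in frequency with the beams fixed. The spots can therefore be much smaller than the mean free paths. An unknown instrument response shared by both spectra also drops out, provided it is analytic and nonzero at $s=0$.

**Corollary.** *Under (B1)–(B3), a function of $(C,k)$ is determined by phase measurements if and only if it is a function of $(e,D)$.*

If $D$ is isotropic, two beam settings with different $\operatorname{tr}M$ determine it. Four settings whose differences $\Delta M$ span the symmetric matrices determine a general $D$. One more spectrum, taken after a known film is added on top, determines $e$ whenever $I_{\rm film}\neq0$. For isotropic $D$, this only requires that the film and the crystal have different in-plane diffusivities.

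A cubic crystal has $k=e\sqrt D$ and $C=e/\sqrt D$, so three spectra give both quantities. For a uniaxial crystal with its axis along $z$ and known $C$, they give $k_r=CD$ and $k_z=e^2/C$.

### 2.3 Closed-form extraction from four phase coefficients

For regular admittances, the transform (5) is unnecessary.

**Theorem 2.** *If $Y$ is regular, then $\phi$, in radians, has the expansion*

$$\phi=\phi_1\omega^{1/2}+\phi_2\omega+\phi_L\,\omega\ln\omega+\phi_3\omega^{3/2}-\phi_1\phi_L\,\omega^{3/2}\ln\omega+O(\omega^2\ln^2\omega),\tag{9}$$

*with $\phi_1\ne0$. Define*

$$\mathcal T=\frac{\phi_3}{\phi_1}+\phi_2-\frac\pi2\phi_L+\frac{\phi_1^2}{3},\qquad\mathcal U=\sqrt2\,\frac{\phi_L}{\phi_1}.\tag{10}$$

*A change of beams gives $\Delta\mathcal T=I_{\rm beam}/6$, and a change of coating gives $\Delta\mathcal U=-I_{\rm film}$. For each $\theta<1$, a sample-independent interpolation rule using finitely many frequencies recovers $\mathcal T$ and $\mathcal U$ with error $O(\varepsilon^\theta)$ from phases with error $\varepsilon$.*

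For two coaxial circular spots on a cubic crystal, the configuration used for silicon in [8], this yields

$$k=\frac{C\,(w_b^2-w_a^2)}{12\,(\mathcal T_b-\mathcal T_a)}.\tag{11}$$

The only inputs are $C$ and the two spot radii. The radii 1.86 and 10.44 µm, with the values $k=141$ W m⁻¹ K⁻¹ and $C=1.692$ MJ m⁻³ K⁻¹ of [8], correspond to $\mathcal T_b-\mathcal T_a\approx106$ ns.

### 2.4 Comparison with fixed-closure and phase-slope analyses

The role of the priors in a GK fit can be read from its impedance (section S2.2):

$$\frac1Y=\frac1{k\lambda}+R_K+\frac{(1-p)\ell}{2k}\,\frac{|\mu|^2}{\lambda^2}+O(q),\qquad\lambda^2=|\mu|^2+s/D.\tag{12}$$

Here $R_K$ is the interface resistance. The leading non-Fourier correction is proportional to the nonlocal length $\ell$ and to $1-p$, where $p$ is the specularity. Both are fixed in advance in [8]. Equation (11) holds without knowing either one.

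A solvable case shows why the leading phase slope is insufficient. Take a Fourier solid behind a resistance $R_K$, under a coating of negligible thickness. Equation (2) gives

$$H=\frac{2R_K}{\pi w^2}+\frac{\exp(y^2)\operatorname{erfc}y}{\sqrt{2\pi}\,kw},\qquad y=w\sqrt{\frac{s}{8D}}.$$

At $R_K=0$, $\phi_1=-w/(2\sqrt{\pi D})$, which is the overlapped-beam law of Sun et al. [10]. A nonzero resistance divides this slope by $1+\sqrt{8/\pi}\,kR_K/w$. In contrast, $\mathcal T$ is the ratio of the $s^{3/2}$ and $s^{1/2}$ coefficients of $H$ (section 4.5). It equals $w^2/(12D)$ for every $R_K$, in agreement with (11).

## 3 Discussion

Quasi-ballistic transport does not reduce the bulk information in the phase. The identifiable quantities are $e$ and $D$, just as for an ideal Fourier half-space. Physically, spot-scale transport changes the static signal and the background around it. The singular low-frequency terms come from heat that has diffused far from the spot, and the sum rules isolate those terms.

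This strengthens the identifiability analysis of [8] in three respects. The result is global, it needs no transducer or nonlocal priors, and it holds for Boltzmann transport as well as for the GK closure. It also gives a rigorous basis for validation with two spot sizes. If any model in the class reproduces both low-frequency spectra exactly with one parameter set, its isotropic diffusivity is correct, even if its other parameters are wrong. The instability of inverse transport near the diffusion limit [13] concerns spatially varying coefficients and does not conflict with this.

Three limitations remain. First, the error bounds are asymptotic, and their constants depend on the sample. We have not shown that (11) gives smaller error bars than a well-specified fit at 0.1° noise. For a finite scattering matrix, expansion (9) is expected to set in only when the penetration depth exceeds the longest mean free path. Second, the model assumes a semi-infinite crystal without surface losses, with the light confined to the coating. This includes Au/Ti/Si as modeled in [8], but not the semitransparent Au/MoS₂ stack. Third, we have not verified (B1) and (B3) for the continuum three-phonon operator, although its finite discretizations are covered.

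## 4 Materials and methods

The work is analytical and uses no new measurements or simulations.

### 4.1 Elimination of the coating

Collect the layer temperatures in $T$, with contact value $T_w$. The weak form of the coating equations is

$$a(T,T^*)+YT_wT_w^*=\mathcal P(T^*)$$

for all test functions $T^*$, and the readout is $\mathcal O(T)$. Here $\mathcal P$ and $\mathcal O$ are the pump and probe functionals. The symmetric bilinear form is $a=a_0+m$, where

$$m(T,T^*)=\sum_n\int(sC_n+\mu\cdot k_n\mu)\,T_nT_n^*\,dz.$$

The form $a_0$ contains cross-plane conduction, electron–phonon exchange, and internal interface conductances. It is nonnegative and vanishes only on constants. Hence $a$ is coercive on $V_0=\{T_w=0\}$, uniformly in $\mu$, on a full disc around $s=0$.

Let $\Theta\in1+V_0$ satisfy $a(\Theta,V_0)=0$. Then $\Theta=1+O(q^2)$. Write $T=T_D+T_w\Theta$ with $T_D\in V_0$, and test with $\Theta$. This gives

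$$G=G_D+\frac{N}{Y+Y_c},\tag{13}$$

where $G_D=\mathcal O(T_D)$, $N=\mathcal O(\Theta)\mathcal P(\Theta)$, and

$$Y_c=a(\Theta,1)=sC_c+\mu\cdot\Sigma_c\mu+O(q^4).$$

These three functions are even in $\mu$, analytic on the disc, and polynomially bounded. Also $\operatorname{Re}Y_c=\operatorname{Re}a(\Theta,\bar\Theta)\ge0$ for $\operatorname{Re}s\ge0$.

A constant gain does not affect $\phi$, so we normalize $N=1+O(q^2)$ for each coating. An analytic instrument response can be absorbed in $N$ and $G_D$.

### 4.2 Low-frequency asymptotics of the signal

Enlarge $\varrho$ if necessary so that $\varrho(q)\ge q$ for $q\le1$. Equations (4) and (13) give $|Y+Y_c|\gtrsim q$ and

$$|G-1/Y_F|\lesssim\varrho/q,\qquad|\partial_sG|\lesssim q^{-3},\qquad|\partial_s^2G|\lesssim q^{-5}+q^{-3}J.\tag{14}$$

For two coatings,

$$\Delta G=\Delta G_D+\frac{\Delta N}{Y+Y_{c,b}}-\frac{N_a\,\Delta Y_c}{(Y+Y_{c,a})(Y+Y_{c,b})}.$$

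Since $\Delta N$ and $\Delta Y_c$ are $O(q^2)$, we have

$$|\partial_s\Delta G|\lesssim q^{-2},\qquad|\partial_s^2\Delta G|\lesssim q^{-4}+q^{-2}J.\tag{15}$$

We need $\int\partial_s^nF\,d^2\mu$ for the following three integrands.

| $F$ | Leading part $F_0$ | Weight $\nu$ | $n$ |
|---|---|---|---|
| $GW$ | $1/Y_F$ | $-1$ | 1 |
| $G\,\Delta W$ | $-\mu\cdot\Delta M\mu/(2Y_F)$ | 1 | 2 |
| $W\Delta G$ | $-(s\Delta C_c+\mu\cdot\Delta\Sigma_c\mu)/Y_F^2$ | 0 | 2 |

In each row, $F_0(t\mu,t^2s)=t^\nu F_0(\mu,s)$, and $|F-F_0|\lesssim q^\nu\varrho$ for $q\le1$. Also $|\partial_s^nF|\lesssim q^{\nu-2n}(1+q^2J)$, with rapid decay at large $\mu$ supplied by the beams.

Take real $s$ and split the integral at $|\mu|=X\sqrt s$, where $1\le X\le1/(2\sqrt s)$. Inside, apply Cauchy's estimate to $F-F_0$ on the circle of radius $s/2$ about $s$. Outside, use the derivative bound and $\nu-2n\le-3$. The result is

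$$s^{n-1-\nu/2}\Big|\int\partial_s^n(F-F_0)\,d^2\mu\Big|\lesssim X^3\varrho(2X\sqrt s)+\frac1X+\sqrt s\,J(s).\tag{16}$$

The right side vanishes if $X\to\infty$ slowly enough. Under a power rate, taking $X$ to be a small negative power of $s$ makes it $O(s^{\kappa'})$ with $\kappa'>0$.

To integrate the leading parts, substitute $x=D^{1/2}\mu$, average over angle, and use

$$\int_0^\infty\frac{x\,dx}{(s+x^2)^{3/2}}=\frac1{\sqrt s},\quad\int_0^\infty\frac{x^3dx}{(s+x^2)^{5/2}}=\frac2{3\sqrt s},\quad\int_0^\infty\frac{x^3dx}{(s+x^2)^3}=\frac1{4s}.$$

With $A_0=1/(4\pi e\sqrt{\det D})$, the three rows give

$$\sqrt s\,H'\to-A_0,\qquad\sqrt s\,\Delta H''\to-\tfrac14A_0I_{\rm beam},\qquad s\,\Delta H''\to A_0I_{\rm film}.\tag{17}$$

The second limit refers to a change of beams and the third to a change of coating. In both cases, (14) and (15) also give

$$H''=O(s^{-3/2}),\qquad\Delta H'=O(|\ln s|).\tag{18}$$

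### 4.3 Passage from signal to phase: proof of Theorem 1

By (14), $H'=O(|s|^{-1/2})$ throughout the half-disc, so $H$ extends continuously to the imaginary axis. Near zero, $f=\ln[H/H(0)]$ is holomorphic. Its imaginary part on that axis is the odd extension of $\phi$.

The imaginary part of the exponent in (5) is the Poisson integral of the same odd function, cut off at the band edge. Thus $\ln\hat H-f$ has real boundary values near zero. By Schwarz reflection it extends holomorphically to a disc. It is real on both axes and hence even. Therefore

$$\hat H=c\,H\,E,\qquad E=1+O(s^2)\ \text{analytic},\quad c\ne0.$$

It follows that $\hat H'/c=H'+O(s)$ and $\hat H''/c=H''+O(1)$. By (17) and (18),

$$\frac{\hat H_a'(s^4)}{\hat H_b'(s^4)}=\frac{c_a}{c_b}\big[1+O(s^2|\ln s|)\big].$$

Substitution in (6) gives

$$S=\frac{\Delta H''+O(1)}{H_a'+O(s)}.$$

Now (17) proves (7) and (8). Under a power rate, the convergence is at a power of $s$.

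A phase error $\varepsilon$ changes $\ln\hat H$ and its first two derivatives at $s$ by $O(\varepsilon|\ln s|)$, $O(\varepsilon/s)$, and $O(\varepsilon/s^2)$. Put $\varepsilon=s^4$. Then $\hat H'(s^4)$ and $\hat H'(s)$ have relative errors $O(s^2)$, and $\hat H''(s)$ has error $O(s^2)$. Since $\hat H''/\hat H'=O(1/s)$, the error in $S$ is $O(s)$. This proves the noise bound. ∎

### 4.4 Invariances of the admittance: proof of the Corollary

Theorem 1 determines $D$ and $e$. For the converse, consider two transformations that preserve (B1)–(B3).

The stretch $v_z\to tv_z$, $dc\to dc/t$ replaces $g(j,z)$ by $g(j,z/t)$. The shear $v_\parallel\to v_\parallel+\sigma v_z$, with $\sigma\in\mathbb R^2$, multiplies $g$ by $\exp(-i\mu\cdot\sigma z)$. Both leave $Y$, $e$, and $D$ unchanged.

The stretch gives $C$ any positive value, and the shear gives $k_{\parallel z}$ any value. By (1), every pair $(C,k)$ with the given $(e,D)$ is reached without changing any signal. ∎

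### 4.5 Phase expansion: proof of Theorem 2

On the compact set $|s|+|\mu|^2=1$, $\operatorname{Re}s\ge0$, the quantity $s+\mu\cdot D\mu$ stays away from $(-\infty,0]$. By regularity and (13), $tG(t\mu,t^2s)$ is therefore analytic near $t=0$, uniformly on a complex neighborhood of that set.

Taylor expansion in $t$, together with Cauchy's estimate in $s$, gives for small $q$

$$\partial_s^n(GW)=\sum_{\nu=-1}^{2n-3}\partial_s^nF_\nu+O(q^{-2}),$$

where $F_\nu$ is homogeneous of weight $\nu$. Each term in the sum is integrable over the plane. By scaling, its integral is a constant times $s^{1+\nu/2-n}$. The remainder integrates to $O(|\ln|s||)$. The region where $\mu$ is bounded away from zero contributes $O(1)$.

Integrating $n$ times in $s$ yields

$$H=\sum_{l=0}^{2n-1}a_ls^{l/2}+\sum_{l=1}^{n-1}b_ls^l\ln s+O(|s|^n|\ln|s||),\tag{19}$$

with real coefficients, valid up to the imaginary axis. For $n=2$, the expansion before integration is

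$$H''=-\tfrac14a_1s^{-3/2}+b_1s^{-1}+\tfrac34a_3s^{-1/2}+O(|\ln|s||).$$

Comparison with (17) gives $a_1=-2A_0\neq0$. It also gives $\Delta(a_3/a_1)=I_{\rm beam}/6$ for a change of beams, and $\Delta(2b_1/a_1)=-I_{\rm film}$ for a change of coating.

Put $A_l=a_l/a_0$ and $B=b_1/a_0$. Then

$$\ln\frac H{a_0}=A_1s^{1/2}+\Big(A_2-\frac{A_1^2}2\Big)s+Bs\ln s+\Big(A_3-A_1A_2+\frac{A_1^3}3-A_1B\ln s\Big)s^{3/2}+O(|s|^2\ln^2|s|).$$

Its imaginary part at $s=i\omega$ is (9), with

$$\phi_1=\frac{A_1}{\sqrt2},\quad\phi_2=A_2-\frac{A_1^2}2,\quad\phi_L=B,\quad\frac{\phi_3}{\phi_1}=\frac{A_3}{A_1}-A_2+\frac{A_1^2}3+\frac\pi2B.$$

Thus $\mathcal T=a_3/a_1$ and $\mathcal U=2b_1/a_1$, which proves both identities.

For the noise bound, (19) shows that $\phi$ lies within $O(\omega^n|\ln\omega|^n)$ of a fixed element of

$$\mathcal V=\operatorname{span}\{\omega^{l/2}\ln^i\omega:\ 1\le l\le2n-1,\ 0\le i\le l/2\}.$$

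This finite-dimensional space is invariant under dilation. Fix nodes $t_m\in[1/2,1]$ on which interpolation in $\mathcal V$ is unique, and interpolate the data at $\omega_m=\varepsilon^{1/n}t_m$. The nodal errors are $O(\varepsilon|\ln\varepsilon|^n)$. After rescaling, the coefficients with $l\le3$ have errors $O(\varepsilon^{1-3/(2n)}|\ln\varepsilon|^{2n})$. Choosing $n$ with $1-3/(2n)>\theta$ completes the proof. ∎

# Supplemental Information

## S1 Estimates for the Boltzmann Admittance

Take $\operatorname{Re}s>0$ and $|s|\le1$. A prime denotes $\partial_z$, and $\nabla=(i\mu,\partial_z)$. A tilde denotes the corresponding object at $-\mu$. Write $\|\cdot\|$ for the $L^2(0,\infty)$ norm and

$$\|f\|_\pm^2=\iint\Gamma^{\pm1}|f|^2\,dc\,dz.$$

By (B1), $\|Lf\|_-\lesssim\|f\|_+$, and $|\langle\psi,f\rangle|\lesssim|f|_\Gamma$ for bounded $\psi$.

### S1.1 Well-Posedness and the Resolvent Bound

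Let $\mathcal A$ be the operator in (3), acting on functions with $g$ and $v_zg'$ in $L^2(dc\,dz)$. Such functions have traces, because

$$|v_z||g(j,0)|^2\le2\|g(j,\cdot)\|\,\|v_zg'(j,\cdot)\|.$$

Let $A$ be the restriction of $\mathcal A$ to $g_+=Rg_-$. The streaming part is accretive by (B2). It is maximal, since its resolvent is found by integrating first the outgoing and then the incoming modes. As $L$ is bounded and nonnegative, $A^{-1}$ exists and is holomorphic in $s$. The solution of (3) is $\exp(-z)-A^{-1}\mathcal A\exp(-z)$.

Now let $\mathcal Ag=f$, with no boundary condition imposed. Choose linear combinations $\psi_l$ of the velocity components with $\langle\psi_l,v_i\rangle=\delta_{li}$. Define

$$h=g^\perp-\langle\psi_z,v_zg^\perp\rangle,\qquad u=g-h.$$

Then $u$ is independent of $j$, $\langle\psi_z,v_zh\rangle=0$, and $\|h\|_+\lesssim\|g^\perp\|_+$. The moments against $\psi_l$ and $1$ are

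$$\nabla_lu+\langle\psi_l,v_zh\rangle'=\langle\psi_l,f-(s+i\mu\cdot v+L)h\rangle,$$
$$sCu+\langle v_z,h\rangle'=\langle1,f-(s+i\mu\cdot v)h\rangle.$$

Put $\mathcal E=\|g^\perp\|_++\|f\|_-/q$. The equation with $l=z$ gives $\|u'\|\lesssim\mathcal E$. Multiply the lateral equations by $-i\mu_l$ and add the last equation divided by $C$. This gives

$$(s+|\mu|^2)u+a'=b,\qquad\|a\|\lesssim\mathcal E,\quad\|b\|\lesssim q\mathcal E.$$

Multiply by $\zeta\bar u$, where $\zeta=\min(qz,1)$, and integrate by parts. Since $|s+|\mu|^2|\ge q^2/\sqrt2$,

$$q^2\int\zeta|u|^2dz\lesssim\mathcal E\,q\|u\|+\mathcal E^2.$$

Comparing $u(z)$ with $u(z+1/q)$ gives $\|u\|^2\le3\int\zeta|u|^2dz+2q^{-2}\|u'\|^2$. Hence

$$\|h\|_++\|u'\|+q\|u\|\lesssim\|g^\perp\|_++\|f\|_-/q.\tag{S1}$$

If $g=A^{-1}f$, the energy inequality gives $\gamma\|g^\perp\|_+^2\le\|f\|_-\|g\|_+$. Together with (S1), this yields

$$\|A^{-1}f\|_+\lesssim q^{-2}\|f\|_-.\tag{S2}$$

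### S1.2 Size of the Admittance

From now on, $g$ solves (3). Define the seminorm $n(b)=(|b|_\partial^2-|Rb|_\partial^2)^{1/2}$. Multiplying (3) by $\bar g$ and integrating gives

$$\operatorname{Re}Y=\int\langle g,(\operatorname{Re}s+L)g\rangle\,dz+\tfrac12\,n(g_-(0)-1)^2.$$

Put $y=(\operatorname{Re}Y)^{1/2}$. By (S1), $\|h\|_++\|u'\|+q\|u\|\lesssim y$. The remainder $h$ obeys

$$(s+i\mu\cdot v+v_z\partial_z)h=-Lh-su-v\cdot\nabla u.\tag{S3}$$

The right side has $\|\cdot\|_-$ norm $\lesssim y$. Multiplying by $\bar h$ and integrating over $z$ and the outgoing modes gives $|h_-(0)|_\partial\lesssim y$. Therefore

$$|u(0)-1|\,n(1)\le n(g_-(0)-1)+|h_-(0)|_\partial\lesssim y.$$

By (B2), $n(1)>0$, so $|u(0)-1|\lesssim y$. The boundary condition then gives $|h(0)|_\partial\lesssim y$ on all modes. Moreover, $|u(0)|^2\le2\|u\|\|u'\|\lesssim y^2/q$. Thus $1\lesssim y/\sqrt q$, which is $\operatorname{Re}Y\gtrsim q$.

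Let $U=\exp(-\lambda z)$ be the decaying Fourier solution at $-\mu$, so that $\operatorname{Re}\lambda\gtrsim q$ and $|\lambda|\lesssim q$. Let $\Phi=\langle v,h\rangle$ be the heat flux. Testing energy conservation against $U$ gives

$$Y=\int\big(s\langle1,g\rangle U-\Phi\cdot\tilde\nabla U\big)\,dz.\tag{S4}$$

Hence $y^2\le|Y|\lesssim q^{1/2}y$, and so $y\lesssim q^{1/2}$. In summary,

$$\|h\|_++\|\nabla u\|+|h(0)|_\partial+|u(0)-1|\lesssim q^{1/2},\qquad\|g\|_+\lesssim q^{-1/2}.\tag{S5}$$

### S1.3 Fourier Limit

Let $\Lambda^t$ equal $\Lambda$ on $\{\Gamma>t\}$ and zero elsewhere. Then $d(t)=|\Lambda-\Lambda^t|_\Gamma\to0$ as $t\downarrow0$. Also $|\Lambda^t|_{1/\Gamma}\lesssim1/t$ and $|\Lambda^t|_\partial\lesssim t^{-1/2}$.

Test (S3) against the odd function $\Lambda^t$. Using $\langle\Lambda,Lh\rangle=\Phi$ and $\langle\Lambda,v\rangle=k$, we obtain

$$\Phi+k\nabla u=-\langle\Lambda^t,v_zh\rangle'+\rho,\qquad\|\rho\|\lesssim(d(t)+q/t)\,q^{1/2}.$$

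Insert this in (S4). The main term is

$$\int\big(sCuU+k\nabla u\cdot\tilde\nabla U\big)\,dz=u(0)Y_F,$$

by integration by parts and the equation for $U$.

For the remaining terms, use (S5), $\|\tilde\nabla U\|\lesssim q^{1/2}$, and $\|\tilde\nabla U'\|\lesssim q^{3/2}$.

- The term containing $s\langle1,h\rangle$ is $\lesssim q^2$.
- The term containing $\rho$ is $\lesssim q\,(d(t)+q/t)$.
- The derivative term, after integration by parts, is $\lesssim q^{3/2}t^{-1/2}+q^2/t$.
- Replacing $u(0)$ by 1 costs $\lesssim q^{3/2}$.

Taking $t=\sqrt q$ proves (4a), with $\varrho(q)=d(\sqrt q)+\min(q,1)^{1/4}$.

### S1.4 Frequency Derivatives

Define the bilinear pairing $[f,g]=\iint f(-j,z)g(j,z)\,dc\,dz$. It satisfies $|[f,g]|\le\|f\|_-\|g\|_+$. Integration by parts gives

$$[f,\mathcal Ag]-[\tilde{\mathcal A}f,g]=-\int v_zf(-j,0)g(j,0)\,dc.$$

With reciprocity, this shows that $[f,A^{-1}f^*]=[\tilde A^{-1}f,f^*]$ for any $f$ and $f^*$. Applied to $\tilde g$ and $g$, it gives $\tilde Y=Y$. Since $L$ and $R$ are real, $Y$ is then real for real $s$. Applied to $\tilde g$ and $\partial_sg=-A^{-1}g$, it gives $\partial_sY=[\tilde g,g]$. Differentiating further,

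$$\partial_s^{n+1}Y=(-1)^n(n+1)!\,[\tilde g,A^{-n}g].\tag{S6}$$

The bound (S2) cannot be applied directly, because $\|g\|_-$ need not be controlled. We first remove the uncollided phonons. Set

$$\beta=g(j,0)\exp[-(s+i\mu\cdot v+\Gamma)z/v_z]$$

on slow incoming modes, and $\beta=0$ elsewhere. Put $r=g-\beta$.

On a slow mode, $r(j,\cdot)$ is the convolution of $Kg(j,\cdot)$ with an exponential kernel of $L^1$ norm at most one. By (B3) and (S5), $\|Kg(j,\cdot)\|\lesssim q^{-1/2}$. Since $\int dc/\Gamma<\infty$, and $\Gamma$ is bounded below on the other modes,

$$\|r\|_-\lesssim q^{-1/2}.$$

For slow outgoing modes, Cauchy–Schwarz in the same convolution gives $|v_z|^{1/2}|g(j,0)|\lesssim q^{-1/2}$. The condition on $R$ in (B3) transfers this bound to slow incoming modes.

Let $\beta_1=z\beta/v_z$ and $x=\operatorname{Re}s$. Direct integration gives

$$\|\beta\|_+\lesssim q^{-1/2},\qquad\|\beta_1(j,\cdot)\|\lesssim q^{-1/2}(x+\Gamma)^{-3/2},\qquad\|\beta_1\|_+\lesssim q^{-1/2}J(x),$$

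where $J(x)^2=\int(x+\Gamma)^{-2}dc$.

The function $\beta_1$ has zero trace, and $A\beta_1=\beta-\Gamma K\beta_1$. Hence

$$A^{-1}g=\beta_1+A^{-1}r_1,\qquad r_1=r+\Gamma K\beta_1.$$

Self-adjointness of $K$ and (B3) give, by duality,

$$\|K\beta_1\|_+\lesssim\int_{\rm slow}\Gamma\,\|\beta_1(j,\cdot)\|\,dc\lesssim q^{-1/2}\int\Gamma^{-1/2}dc\lesssim q^{-1/2}.$$

Thus $\|r_1\|_-\lesssim q^{-1/2}$.

Two functions supported on incoming modes have zero pairing, because time reversal exchanges incoming and outgoing modes. Therefore

$$[\tilde g,g]=[\tilde g,r]+[\tilde r,\beta],$$
$$[\tilde g,A^{-1}g]=[\tilde r,\beta_1]+[\tilde\beta_1,r_1]+[\tilde A^{-1}\tilde r_1,r_1].$$

The first expression is $\lesssim q^{-1}$. By (S2), the second is $\lesssim q^{-1}J+q^{-3}$. This proves (4b). Dominated convergence gives

$$xJ(x)^2\le\int\frac{x}{x+\Gamma}\,\frac{dc}{\Gamma}\to0.$$

Finally, suppose $\int\Gamma^{-1-\delta}dc<\infty$, where we may take $\delta\le1$. Then $xJ^2\lesssim x^\delta$. Also $\Lambda=v/\Gamma+K\Lambda$, with $K\Lambda$ bounded on slow modes, so $d(t)^2\lesssim t^\delta$. This is the power rate. ∎

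## S2 Regular Admittances

### S2.1 Finite Scattering Matrices

With finitely many modes, the norms $\|\cdot\|_\pm$ are equivalent. Equations (S2), (S5), and (S6) then give $|\partial_s^nY|\lesssim q^{1-2n}$.

Exponential solutions $\exp(-\lambda z)x$ satisfy

$$(L+s+i\mu\cdot v-\lambda v_z)x=0.$$

At $\mu=s=0$, a purely imaginary $\lambda$ forces $\langle x,Lx\rangle=0$. Then $x$ is constant and $\lambda=0$. This root has algebraic multiplicity two: $L\Lambda_z=v_z$ is solvable, whereas $Lx=v_z\Lambda_z$ is not, since $k_{zz}>0$. The other roots stay away from the imaginary axis for small $q$. Those with positive real part define an analytic invariant subspace $\mathcal F(\mu,s)$.

For the two small roots, solve the part of the equation orthogonal to constants. This gives $x(\lambda,\mu,s)$, analytic and equal to 1 at the origin. With $\xi=(i\mu,-\lambda)$, the remaining scalar equation is

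$$sC-\xi\cdot k\xi+O(|s|^2+|s||\xi|+|\xi|^3)=0.$$

Weierstrass preparation yields

$$\lambda=\lambda_c\pm\sqrt{CQ/k_{zz}},$$

with analytic $\lambda_c=ik_{z\parallel}\cdot\mu/k_{zz}+O(q^2)$ and $Q=s+\mu\cdot D\mu+O(q^3)$. For $\operatorname{Re}s>0$ and small $q$, only the plus sign decays.

By section S1.1, the boundary condition is a square linear system on $\mathbb Cx\oplus\mathcal F$. We show that it remains nonsingular at the origin. A null vector there is a constant plus a decaying solution, with $g_+=Rg_-$. Its energy identity gives

$$\int\langle g,Lg\rangle\,dz=\tfrac12\big(|Rg_-(0)|_\partial^2-|g_-(0)|_\partial^2\big)\le0.$$

Thus $Lg=0$, and the equation gives $g'=0$. The remaining constant vanishes because $R1\neq1$. By Cramer's rule, $Y$ is analytic in $(\lambda,\mu,s)$, and hence in $(\mu,s,\sqrt Q)$. ∎

### S2.2 Fourier and Guyer–Krumhansl Substrates

For $Y=Y_F/(1+R_KY_F)$, all the conditions follow directly from (1) and $|\arg Y_F|\le\pi/4$.

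For the GK model, we use the impedance $Z=1/Y$ given in [8], including its interface jump terms. Put $\mathcal C=(1+p)/(1-p)$ and $\mathcal B=b_{\rm NF}/\gamma_0>0$, and define

$$\lambda_0^2=\frac{s(1+s\tau)}{D+(1+\alpha_{\rm GK})s\ell^2},\quad\lambda_p^2=|\mu|^2+\lambda_0^2,\quad\lambda_s^2=|\mu|^2+\frac{1+s\tau}{\ell^2}.$$

Collecting terms gives $Z=R_K-\lambda_s\mathcal N/\mathcal D$, where

$$\mathcal D=|\mu|^2-\lambda_p\lambda_s-\mathcal C\lambda_p(1+s\tau)/\ell,$$
$$\mathcal N=(1+\mathcal C\ell\lambda_s)\lambda_0^2\Big[\frac1{sC}+\mathcal B(\beta_{\rm NF}-\chi_{xx})\Big]+\mathcal B\mathcal C\ell(\chi_{zz}-\chi_{xx})|\mu|^2(\lambda_s-\lambda_p).$$

We assume $0\le p<1$ and $\chi_{zz}\ge\chi_{xx}$. The values used in [8] satisfy this: $p=0$, $\chi_{zz}=-16$ nm, and $\chi_{xx}=-31$ nm.

Near the origin,

$$\mathcal N=\frac{1+\mathcal C}{k}+O(q^2),\qquad\mathcal D=-\frac{1+\mathcal C}{\ell}\lambda_p+|\mu|^2+O(q^3).$$

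These expansions give (12). They also show that $Y=\mathcal D/(R_K\mathcal D-\lambda_s\mathcal N)$ is analytic in $(\mu,s,\lambda_p)$, with $Y=k\lambda_p+O(q^2)$. Taking $Q=D\lambda_p^2$ gives all the required bounds for small $q$, with $\varrho(q)=\min(q,1)$ and $J=0$.

At $s=0$ and $\mu\ne0$, we have $\mathcal D<0$ and $\mathcal N>0$, so $Z>0$. At large $|\mu|$, the functions $\lambda_s/|\mu|$, $\mathcal D/|\mu|$, and $\mathcal N/|\mu|$ are analytic in $(1/|\mu|,s)$. Their values at $(0,0)$ are, respectively,

$$1,\qquad-\frac{\mathcal C}{\ell},\qquad\frac{\mathcal C\ell}{k}+\frac{\mathcal B\mathcal C(\chi_{zz}-\chi_{xx})}{2\ell}>0.$$

By compactness, for $|\mu|$ bounded away from zero there is a common disc about $s=0$ on which $Z/|\mu|$ is holomorphic and bounded, with real part bounded below by a positive constant. Cauchy's estimates give the remaining derivative bounds. This completes the proof of Proposition 1. ∎
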